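\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Rx}{\mathsf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Surf}{\mathsf{S}}
\newcommand{\pc}{\mathsf{p}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\AG}{\mathcal{AG}}
\newcommand{\Ccat}{\mathcal{C}}
\newcommand{\Dcat}{\mathcal{D}}
\newcommand{\Kcat}{\mathcal{K}}
\newcommand{\Lcat}{\mathcal{L}}
\newcommand{\Xcat}{\mathcal{X}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

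\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}
\title{Derived equivalence classification of gentle orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the AG-invariants, the number of permitted cycles and the bicolorability parameter determine a gentle order up to derived equivalence, and we list the values they take. The proof describes the tilting complexes over an arbitrary gentle algebra and over its arrow ideal completion, with no restriction on dimension, global dimension or base field. Both classes of algebras are closed under derived equivalence up to Morita equivalence, and in both the associated surface with its line field is a complete derived invariant.
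\end{abstract}
\maketitle
\tableofcontents

For finite-dimensional gentle algebras, the problem of derived equivalence is solved. Schr\"oer and Zimmermann showed that this class is closed under derived equivalence \cite{SZ}, and Avella-Alaminos and Geiss found combinatorial derived invariants \cite{AG}. The surface models of \cite{HKK,LP,OPS} then led Amiot, Plamondon and Schroll \cite{APS} and Opper \cite{Op1} to a complete invariant, namely a marked surface with a homotopy class of line fields. This classification was extended to graded gentle algebras in \cite{JSW,Op2}. The most general version, \cite[Theorem~B]{Op2}, requires the algebra to be homologically smooth or proper.

Gentle orders lie outside these results. They are completions of infinite-dimensional gentle algebras, and their global dimension is infinite as soon as the quiver has a forbidden cycle. Gnedin attached to a gentle order two multisets $\AG_1$, $\AG_2$ of AG-invariants, the number $\pc$ of permitted cycles and a bicolorability parameter $\bc$, and showed that derived equivalent gentle orders share these data \cite[Theorem~0.3]{Gn}. Our first result is that the converse holds.

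\begin{thm}[Theorem~\ref{thm:orders}]\label{thm:A}
Two ring-indecomposable gentle orders $\Lambda$ and $\Lambda'$ are derived equivalent if and only if
\[
\AG_1(\Lambda)=\AG_1(\Lambda'),\quad \AG_2(\Lambda)=\AG_2(\Lambda'),\quad \pc_\Lambda=\pc_{\Lambda'},\quad \bc_\Lambda=\bc_{\Lambda'}.
\]
\end{thm}

Proposition~\ref{prp:range} determines which values occur, so the derived equivalence classes of gentle orders form an explicit list.

Theorem~\ref{thm:A} does not yet describe all rings in such a class, since a ring derived equivalent to an order need not be an order \cite{KZ}. For this we have to consider arbitrary gentle quivers. In the next two statements a \emph{gentle algebra} may have infinite dimension and infinite global dimension at the same time, and a \emph{complete gentle algebra} is the arrow ideal completion of a gentle algebra.

\begin{thm}[Theorem~\ref{thm:closed}]\label{thm:B}
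Any ring derived equivalent to a gentle algebra is Morita equivalent to a gentle algebra. The same is true for complete gentle algebras.
\end{thm}

\begin{thm}[Theorem~\ref{thm:class}]\label{thm:C}
Let $A$, $A'$ be connected gentle algebras with completions $\Lambda$, $\Lambda'$. The following conditions are equivalent.
\begin{enumerate}
\item The rings $\Lambda$ and $\Lambda'$ are derived equivalent.
\item The rings $A$ and $A'$ are derived equivalent.
\item The graded marked surfaces of $A$ and $A'$ are isomorphic.
\end{enumerate}
If $A$ is infinite-dimensional, they hold if and only if $A$ and $A'$ have the same AG-invariants, number of permitted cycles and bicolorability parameter.
\end{thm}

For finite-dimensional algebras these two theorems are the results of \cite{SZ,APS,Op1}. For algebras of finite global dimension, the implication (3)$\Rightarrow$(2) is due to Lekili and Polishchuk \cite{LP}, and its converse is contained in \cite{Op2}, where the characteristic is not two. The special case of Theorem~\ref{thm:B} for ribbon graph orders is related to work announced in \cite{Gn}. To our knowledge the remaining cases are new. We do not treat algebras with a non-trivial grading.

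The correspondence between tilting complexes and dissections is modelled on the finite-dimensional case \cite{APS,Op1}. We establish it by lifting complexes to the universal cover, where all computations take place in Dynkin type $\mathbb{A}$; coverings and local models of this type also appear in \cite{HKK,DK}. The passage from surfaces to numerical invariants rests on the classification of line fields in \cite{LP}. It follows the argument of Opper and Zvonareva for Brauer graph algebras \cite{OZ}, whose classification is the closest analogue of Theorem~\ref{thm:A}.

Section~\ref{sec:prelim} fixes the dictionary between gentle quivers and dissected surfaces. Section~\ref{sec:cover} describes the perfect complexes on the universal cover, and Section~\ref{sec:rigid} shows that every rigid complex comes from there. Tilting complexes and Theorem~\ref{thm:B} are the subject of Section~\ref{sec:tilt}. Section~\ref{sec:class} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.

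\section{Preliminaries on gentle algebras and dissections}\label{sec:prelim}

\subsubsection*{Conventions}
Let $\kk$ be any field and $\Rx=\kk[[x]]$. We use right modules and cochain complexes, and we compose paths from right to left. Thus a path from $i$ to $j$ defines a morphism $P_i\to P_j$ of indecomposable projectives.

For a ring $B$, let $\per B$ be the homotopy category of bounded complexes of finitely generated projective modules. An object $T$ is a \emph{tilting complex} if it generates $\per B$ as a thick subcategory and $\Hom(T,T[n])=0$ for $n\neq0$. By Rickard's theorem \cite{Ri}, the rings derived equivalent to $B$ are precisely the rings $\End(T)$ for tilting complexes $T$. Derived equivalences are not assumed to be $\kk$-linear, and the notion is the same for left and right modules.

\subsection{Gentle quivers}
A \emph{gentle quiver} $(Q,I)$ is a finite connected quiver $Q$ with an ideal $I$ generated by paths of length two, subject to the following conditions.
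\begin{itemize}
\item[--] At most two arrows start and at most two arrows end at each vertex.
\item[--] For each arrow $\alpha$, among the arrows $\beta$ starting at the target of $\alpha$ at most one satisfies $\beta\alpha\in I$ and at most one satisfies $\beta\alpha\notin I$. The dual condition holds as well.
\end{itemize}
We call $A=\kk Q/I$ a \emph{gentle algebra}; such algebras are often called locally gentle. Let $J$ be the arrow ideal and $\Lambda$ the $J$-adic completion of $A$.

A \emph{permitted cycle} is a cyclic path with distinct arrows no power of which lies in $I$. The number of permitted cycles up to rotation is denoted by $\pc$. It is zero if and only if $A$ is finite-dimensional. Following \cite{Gn}, we call $\Lambda$ a \emph{gentle order} if $Q$ has an arrow and every arrow lies on a permitted cycle.

\subsection{Dissections}\label{subsec:diss}
A \emph{marked surface} $(\Surf,M)$ is a compact connected oriented surface with non-empty boundary, together with a finite non-empty subset $M$. Points of $M$ in the interior are called \emph{punctures}. Boundary components without marked points are allowed. We set $\Surf^\circ=\Surf\setminus(M\cup\partial\Surf)$.

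An \emph{arc system} $\Theta$ is a finite non-empty set of simple arcs with endpoints in $M$ and pairwise disjoint interiors in $\Surf^\circ$, such that no arc is contractible and no two are homotopic. Let $|\Theta|$ denote the embedded graph with vertex set $M$ and edge set $\Theta$.

Each arc consists of two \emph{half-arcs}. The half-arcs at a marked point are ordered counterclockwise, cyclically at a puncture and linearly at a boundary point. The \emph{quiver of $\Theta$} has the arcs as vertices, and one arrow for each passage from a half-arc to its successor. A path $\beta\alpha$ is a relation unless $\beta$ starts at the half-arc where $\alpha$ ends. So the non-zero paths of positive length are the counterclockwise rotations around marked points. We write $A(\Theta)$ for the resulting algebra and $\Lambda(\Theta)$ for its completion.

An arc system $\Delta$ is a \emph{dissection} if every component of $\Surf\setminus|\Delta|$, called a \emph{face}, contains exactly one component of $\partial\Surf\setminus M$, and is a disc or an annulus according as that component is an interval or a circle. Then $|\Delta|$ is a deformation retract of $\Surf$.

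The quiver of a dissection is gentle. Every gentle quiver arises in this way, and it determines $(\Surf,M,\Delta)$ up to orientation-preserving diffeomorphism \cite[Theorem~4.10]{PPP}. (In that reference, unmarked boundary components are drawn as punctures of a second kind.) The punctures correspond to the permitted cycles up to rotation.

Let $A=A(\Delta)$. Taking the half-arcs as vertices, with the same arrows as before, we obtain a quiver $Q^\natural$ which is a disjoint union of oriented lines and oriented cycles. The algebra $A$ embeds in $\kk Q^\natural$ by sending the idempotent of an arc to the sum of the idempotents of its halves, and both algebras have the same arrow ideal.

Let $x\in A$ be the sum of all permitted cycles, rotations included. It is central, $A$ is a finitely generated $\kk[x]$-module, and $J$ is nilpotent modulo $x$. Together with $x\cdot\kk Q^\natural\subseteq A$ this gives
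\begin{equation}\label{eq:x}
\Lambda\cong A\otimes_{\kk[x]}\Rx,\qquad A[x^{-1}]\cong \kk Q^\natural[x^{-1}]\cong\prod_{v=1}^{\pc}\mathrm{Mat}_{\ell_v}(\kk[x^{\pm1}]),
\end{equation}
where the $\ell_v$ are the lengths of the permitted cycles.

\subsection{Line fields and combinatorial invariants}\label{subsec:inv}
For a dissection $\Delta$, let $\eta_\Delta$ be a line field on $\Surf^\circ$ which is tangent to the arcs and, near each marked point, to the rays issuing from that point. The region on which $\eta_\Delta$ is prescribed is a deformation retract of $\Surf^\circ$. So $\eta_\Delta$ exists and is unique up to homotopy.

The triple $(\Surf,M,\eta_\Delta)$ is the \emph{graded marked surface} of $A(\Delta)$. An \emph{isomorphism} of graded marked surfaces is an orientation-preserving diffeomorphism which matches the marked points and the homotopy classes of the line fields.

Let $\partial_1,\dots,\partial_r$ be the boundary components of $\Surf$. Let $n_j$ be the number of marked points on $\partial_j$. Each arrow is a corner of exactly one face, and we let $m_j$ be the number of arrows in the faces adjacent to $\partial_j$. We set
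\[
\AG=\{(m_j,n_j)\mid 1\le j\le r\}\quad\text{(a multiset)},\qquad
\bc=\begin{cases}1&\text{if $|\Delta|$ is bipartite,}\\0&\text{otherwise.}\end{cases}
\]

Suppose that $\Lambda(\Delta)$ is a gentle order. Then each marked point on the boundary is a leaf of $|\Delta|$ joined to a puncture, and the arcs ending on the boundary are the transition vertices of \cite{Gn}. The arrows in a disc face form a forbidden thread, and those in an annular face form a forbidden cycle. Hence the pairs with $n_j>0$ form the multiset $\AG_1$ of \cite[\S2.3]{Gn}, and the pairs with $n_j=0$ form $\AG_2$.

In \cite{Gn} the quiver is called \emph{bicolorable} if its arrows have a $2$-coloring such that a path $\beta\alpha$ is a relation exactly when the colors of $\alpha$ and $\beta$ differ. This amounts to coloring the punctures so that adjacent ones get different colors. Leaves do not affect bipartiteness, so our $\bc$ is the bicolorability parameter.

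Let $\Sigma$ be obtained from $\Surf$ by removing a small open disc around each puncture. Winding numbers are normalized as in \cite{LP}, so that the boundary of a disc has winding number $2$.

\begin{lem}\label{lem:wind}
The following statements hold for $\eta_\Delta$ on $\Sigma$.
\begin{enumerate}
\item The winding number is $0$ around each puncture and $n_j-m_j$ along $\partial_j$.
\item All winding numbers are even if and only if $\bc=1$.
\item The genus $\gen$ of $\Surf$ satisfies $4-4\gen=2\pc+\sum_{j=1}^r(n_j-m_j+2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A small circle around a puncture is transverse to $\eta_\Delta$. A curve parallel to $\partial_j$ can be drawn along the sides of the adjacent faces. It is tangent to $\eta_\Delta$ except near marked points. There it makes a half-turn relative to $\eta_\Delta$, which is negative at each of the $m_j$ corners and positive at each of the $n_j$ marked points of $\partial_j$.

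(2) All winding numbers are even if and only if $\eta_\Delta$ comes from a vector field \cite[Lemma~1.1.4]{LP}. Orienting $\eta_\Delta$ means declaring each marked point a source or a sink, so that every arc joins a source to a sink.

(3) This follows from (1) and the Poincar\'e--Hopf formula.
\end{proof}

\subsection{Recovering the quiver from the ring}
The next fact is presumably well known. We prove it because our equivalences need not be linear.

\begin{lem}\label{lem:morita}
Let $(Q,I)$ and $(Q',I')$ be gentle quivers. If $\Lambda$ and $\Lambda'$ are Morita equivalent, or if $A$ and $A'$ are, then $(Q,I)\cong(Q',I')$.
\end{lem}
\begin{proof}
A Morita equivalence induces a product-preserving bijection of two-sided ideals, and Morita equivalences of the corresponding quotients. In the complete case it matches the arrow ideals, since these are the Jacobson radicals.

In the other case, call a simple module $N$ \emph{isolated} if it has no extensions with other simple modules and $\Ext^1(N,N)$ is one-dimensional over $\End(N)$. By \eqref{eq:x}, a simple $A$-module on which $x$ is invertible is isolated. The remaining simple modules belong to the vertices of $Q$, and these are not isolated unless $Q$ is a single loop. So there are two possibilities.
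\begin{itemize}
\item[--] All simple modules are isolated. Then $A$ and $A'$ are among $\kk[t]$ and $\kk[t]/(t^2)$, and the claim is clear.
\item[--] Otherwise $J$ is the intersection of the annihilators of the non-isolated simple modules, and so it corresponds to $J'$.
\end{itemize}

We may therefore assume that the basic artinian rings $A/J^3$ and $A'/J'^3$ are Morita equivalent, hence isomorphic. After conjugating and identifying the vertex sets, an isomorphism $\varphi$ fixes the vertex idempotents. It induces semilinear bijections $e_j(J/J^2)e_i\to e_j(J'/J'^2)e_i$. Thus $\varphi(\alpha)\equiv\sum c_{\alpha'\alpha}\alpha'$ modulo $J'^2$, where the matrix $(c_{\alpha'\alpha})$ has an invertible block for each pair of vertices.

A non-zero term of the determinant gives a quiver isomorphism $\pi\colon Q\to Q'$ with $c_{\pi(\alpha)\alpha}\ne0$ for all $\alpha$. If $\beta\alpha\in I$, then $\sum c_{\beta'\beta}c_{\alpha'\alpha}\beta'\alpha'=0$ in $J'^2/J'^3$. The paths outside $I'$ are linearly independent, so $\pi(\beta)\pi(\alpha)\in I'$. Finally, $J^2/J^3$ and $J'^2/J'^3$ have the same length. So $I$ and $I'$ contain the same number of paths of length two, and $\pi(I)=I'$.
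\end{proof}

\section{Perfect complexes on the universal cover}\label{sec:cover}

In this and the next two sections we fix a dissection $\Delta$ of $(\Surf,M)$ and set $A=A(\Delta)$, $\Lambda=\Lambda(\Delta)$.

\subsection{Chords and gradings}
Choose a complex structure on $\Surf$ and uniformize $\Surf^\circ=\Hy/G$, where $\Hy$ is the hyperbolic disc. The punctures become cusps and $\partial\Surf$ becomes the ideal boundary. Let $\Omega\subset\partial\Hy$ be the set of lifts of marked points, so that $\Omega/G=M$.

A \emph{chord} $ab=ba$ is the geodesic joining two distinct points $a,b\in\Omega$. Two distinct chords \emph{cross} if they meet in $\Hy$. The group $G$ is torsion-free, and the stabilizers of points of $\Omega$ are trivial or parabolic. Hence $G$ acts freely on chords. A triple of distinct points of $\Omega$ is \emph{positive} if it is in counterclockwise order.

We represent arcs by geodesics. Arc systems $\Theta$ up to isotopy then correspond to the non-empty $G$-stable sets $\wt\Theta$ of pairwise non-crossing chords with finitely many orbits.

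Choose $G$-equivariantly small disjoint horodiscs or half-planes $U_a$ at the points $a\in\Omega$, such that $U_a$ meets only those chords of $\wt\Delta$ which end at $a$. The union of the $U_a$ and the chords of $\wt\Delta$ is the preimage of a deformation retract of $\Surf^\circ$, so it is contractible. Thus \emph{$\wt\Delta$ is a tree with vertex set $\Omega$}. We take the lift of $\eta_\Delta$ to be tangent on $U_a$ to the geodesics ending at $a$.

\begin{lem}\label{lem:w}
There is a unique integer-valued function $w=w_\Delta$ on ordered pairs of distinct points of $\Omega$ such that $w(a,b)=-w(b,a)$, $w$ vanishes on the chords of $\wt\Delta$, and
\[
w(a,b)+w(b,c)+w(c,a)=1\quad\text{for every positive triple $(a,b,c)$.}
\]
In particular, $w$ is $G$-invariant.
\end{lem}
\begin{proof}
The difference $\delta$ of two such functions satisfies $\delta(a,c)=\delta(a,b)+\delta(b,c)$ and vanishes on the edges of the tree $\wt\Delta$. So it is zero.

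For existence, we measure angles counterclockwise in multiples of $\pi$. Let $v_a$ be the unit vector field on $\Hy$ pointing to $a$. The angle from $\eta_\Delta$ to $v_a$ is a map $\Hy\to\mathbb{R}/\Z$. Let $\phi_a\colon\Hy\to\mathbb{R}$ be its lift which vanishes on $U_a$. Let $\theta_{ab}\colon\Hy\to(0,2)$ be the angle from $v_a$ to $v_b$. The function
\begin{equation}\label{eq:w}
w(a,b)=\phi_b-\phi_a+1-\theta_{ab}
\end{equation}
is continuous and integer-valued, hence constant. We have $\theta_{ab}+\theta_{ba}=2$, and $\theta_{ab}+\theta_{bc}+\theta_{ca}=2$ for positive triples. This gives the two identities. Along a chord $ab\in\wt\Delta$ we have $\phi_a=\phi_b=0$ and $\theta_{ab}=1$, so $w(a,b)=0$.
\end{proof}

\begin{dfn}
A \emph{grading} of an arc system $\Theta$ is a $G$-invariant integer-valued function $f$ on the endpoints of chords of $\wt\Theta$ such that $w_\Delta(a,b)=f(b)-f(a)$ for all $ab\in\wt\Theta$.
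\end{dfn}

\begin{lem}\label{lem:grading}
A dissection $\Theta$ has a grading if and only if $\eta_\Theta$ is homotopic to $\eta_\Delta$.
\end{lem}
\begin{proof}
Let $\phi'_a$ be defined like $\phi_a$, with $\eta_\Theta$ in place of $\eta_\Delta$. Let $\psi\colon\Hy\to\mathbb{R}$ be a continuous lift of the angle from $\eta_\Delta$ to $\eta_\Theta$. Then $\phi_a-\phi'_a=\psi+f(a)$ for an integer $f(a)$. By \eqref{eq:w},
\[
w_\Delta(a,b)-w_\Theta(a,b)=f(b)-f(a).
\]
The function $w_\Theta$ vanishes on the tree $\wt\Theta$. So up to a constant, $f$ is the only function on $\Omega$ with $w_\Delta(a,b)=f(b)-f(a)$ for all $ab\in\wt\Theta$.

For $g\in G$ we have $\phi_{ga}\circ g=\phi_a$ and $\phi'_{ga}\circ g=\phi'_a$, whence $\psi\circ g-\psi=f(a)-f(ga)$. Thus $f$ is $G$-invariant if and only if $\psi$ descends to $\Surf^\circ$. This says that the two line fields are homotopic.
\end{proof}

\subsection{Push-down functors}
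For an arc system $\Theta$, let $\Ccat_\Theta$ be the following $\kk$-linear category. Its objects are the chords of $\wt\Theta$. A basis of its morphisms consists of the identities and one morphism $ab\to ac$ for each positive triple $(a,b,c)$ with $ab,ac\in\wt\Theta$. The composite of basis morphisms $ab\to ac\to ad$ is the basis morphism $ab\to ad$. All other composites of non-identity basis morphisms are zero.

The $G$-orbits of basis morphisms are the non-zero paths in the quiver of $\Theta$. Hence, with $\Kcat=\Kb(\add\Ccat_\Delta)$, we obtain exact functors
\[
\Pi\colon\Kcat\to\per A,\qquad \wh\Pi=\Pi(-)\otimes_A\Lambda\colon\Kcat\to\per\Lambda
\]
with $\Pi g=\Pi$ for all $g\in G$. For $X,Y\in\Kcat$ we have
\begin{equation}\label{eq:push}
\Hom(\Pi X,\Pi Y)=\bigoplus_{g\in G}\Hom(X,gY),\qquad
\Hom(\wh\Pi X,\wh\Pi Y)=\prod_{g\in G}\Hom(X,gY).
\end{equation}
Indeed, these formulas hold for the Hom-complexes, and sums and products are exact. Composition is given by $(u'u)_l=\sum_{gg'=l}g(u'_{g'})\,u_g$. The sum is finite for chain maps, because a path has only finitely many factorizations.

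\subsection{Indecomposable objects and their morphisms}
We write $\Hom^*(X,Y)$ for the graded space $\bigoplus_n\Hom(X,Y[n])$.

\begin{prp}\label{prp:model}
Every object of $\Kcat$ is a finite direct sum of indecomposables. To each indecomposable $X$ one can assign a chord $ab$ and integers $\hgt_aX$, $\hgt_bX$, called \emph{heights}, with the following properties.
\begin{enumerate}
\item This is a bijection from isomorphism classes of indecomposables to chords with heights satisfying $\hgt_b-\hgt_a=w(a,b)$. The shift $[1]$ lowers both heights by one. An object $e\in\wt\Delta$ has chord $e$ and heights zero.
\item Let $X,Y$ be indecomposable.
\begin{itemize}
\item[--] If their chords are $ab$ and $ac$, where $b=c$ or $(a,b,c)$ is positive, then $\Hom^*(X,Y)$ is one-dimensional and lies in degree $\hgt_aY-\hgt_aX$.
\item[--] If their chords cross, then $\Hom(X,Y[n])\ne0\ne\Hom(Y,X[1-n])$ for some $n$.
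\item[--] In all other cases $\Hom^*(X,Y)=0$.
\end{itemize}
\item Let $X\to Y\to Z$ be non-zero morphisms of indecomposables whose chords do not cross, where the chord of $Y$ differs from the other two. The composite is non-zero if and only if the three chords have a common endpoint.
\item For distinct $a,b,c$, an object with chord $ac$ lies in the triangulated subcategory generated by any two objects with chords $ab$ and $bc$.
\item If $X$ has chord $ab$, its class in $K_0(\Kcat)\otimes\Ft$ is the sum of the edges on the path from $a$ to $b$ in $\wt\Delta$.
\item If $X$ has chord $ab$ and $g\in G$, then $gX$ has chord $g(ab)$ and $\hgt_{ga}gX=\hgt_aX$.
\end{enumerate}
\end{prp}
\begin{proof}
We first construct a category satisfying (1)--(4), and then identify it with $\Kcat$.

Cut $\partial\Hy$ at a point outside $\Omega$. This orders $\Omega$ linearly, and the positive triples are the cyclic rotations of increasing triples. Let $\Lcat$ be the $\kk$-linearization of this ordered set, with objects $L_a$ and $\Hom(L_a,L_b)=\kk$ for $a\le b$. For $a<b$, let $C_{ab}=C_{ba}$ be the complex $L_a\to L_b$ in degrees $-1$ and $0$.

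An object of $\Kb(\add\Lcat)$ involves finitely many $L_a$, so it is a perfect complex over a linearly oriented quiver of type $\mathbb{A}$. It is therefore a finite sum of shifts of objects $C_{ab}$ and $L_a$. The sums of shifts of the $C_{ab}$ form a triangulated subcategory $\Dcat$, namely the kernel of the exact functor which sends each basis morphism $L_a\to L_b$ to the identity of $\kk$. For $a<b$ and $c<d$ we have
\begin{equation}\label{eq:typeA}
\Hom(C_{ab},C_{cd}[n])=\begin{cases}
\kk&\text{if $n=0$ and $a\le c<b\le d$,}\\
\kk&\text{if $n=1$ and $c<a\le d<b$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $a<b<c$ there is a triangle
\begin{equation}\label{eq:tri}
C_{ab}\longrightarrow C_{ac}\longrightarrow C_{bc}\longrightarrow C_{ab}[1].
\end{equation}
Up to sign, its three morphisms are the identity on the terms $L_a$, $L_c$ and $L_b$, respectively.

Put $\sgn(a,b)=1$ for $a<b$ and $\sgn(a,b)=-1$ for $a>b$. Since $\wt\Delta$ is a tree, there is a function $u\colon\Omega\to\Z$ with $u(b)-u(a)=\sgn(a,b)$ for all $ab\in\wt\Delta$. The uniqueness in Lemma~\ref{lem:w} gives
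\[
w(a,b)=\sgn(a,b)-u(b)+u(a)\quad\text{for all }a\ne b.
\]
To a shift $X$ of $C_{ab}$ we assign the chord $ab$. We define $\hgt_aX$ as the degree in which $L_a$ occurs in $X$, minus $u(a)$, and likewise at $b$. Then the first two assertions of (1) hold in $\Dcat$. Statements (2) and (4) follow from \eqref{eq:typeA} and \eqref{eq:tri}.

For (3) there are two cases.
\begin{itemize}
\item[--] The three chords share an endpoint $a$. Then both morphisms are invertible on the term $L_a$, and so is their composite. It is not null-homotopic, because the differentials are radical.
\item[--] The chords are $ca$, $ab$, $bd$. Then $(a,c,b)$ and $(a,d,b)$ are positive. Either $ca$ and $bd$ have no common endpoint, or $c=d$ and $(c,a,b)$ is not positive. In both situations $\Hom^*(X,Z)=0$ by (2).
\end{itemize}

For $e\in\wt\Delta$, let $X_e\in\Dcat$ be the object with chord $e$ and heights zero. By (2) there are no morphisms of non-zero degree between these objects. Normalize the morphisms of degree zero to be the identity on the common term $L_a$. By (3), the $X_e$ then form a full subcategory isomorphic to $\Ccat_\Delta$. By (4) and the connectedness of $\wt\Delta$ they generate $\Dcat$. Tilting theory for categories with several objects \cite[\S9.2]{Ke} yields an equivalence $\Kcat\simeq\Dcat$ with $e\mapsto X_e$. Transporting chords and heights along it proves (1)--(4).

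The group $K_0(\Kcat)\otimes\Ft$ consists of the $1$-chains on the tree $\wt\Delta$. Its map to $K_0(\Kb(\add\Lcat))\otimes\Ft$, the group of $0$-chains, is the boundary operator. So the class of $X$ has boundary $a+b$, which proves (5).

By (5), the chord of $gX$ is $g(ab)$. Choose an edge $e\in\wt\Delta$ ending at $a$. By (2), $\hgt_aX$ is the unique $n$ such that $\Hom(e,X[n])$ or $\Hom(X[n],e)$ is non-zero. This description is $G$-equivariant, so (6) follows.
\end{proof}

\section{Rigid complexes via filtrations}\label{sec:rigid}

The aim of this section is to lift complexes $X\in\per\Lambda$ with $\Hom(X,X[1])=0$ to $\Kcat$. The method is that of the classification by string and band complexes \cite{BM,BD,BT}; in particular, we pass to a hereditary overring as in \cite{BD}. We give a short direct proof of the part we need, valid over any field.

\subsection{Spaces with two filtrations}
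A \emph{step} of a finite filtration is a non-zero quotient of two consecutive members. A \emph{flag system} consists of finitely many non-zero finite-dimensional vector spaces $U_i$, two finite filtrations from $0$ to $U_i$ on each of them, and a set of disjoint pairs of steps, with an isomorphism between the two steps of each pair. Steps of different filtrations count as different.

A \emph{splitting} is a decomposition of each $U_i$ into a direct sum of non-zero subspaces, called \emph{blocks}, with two properties. First, every member of both filtrations is a sum of blocks, so that each step inherits a decomposition. Second, the given isomorphisms map summands onto summands.

\begin{lem}\label{lem:flag}
Every flag system has a splitting.
\end{lem}
\begin{proof}
We use induction on $\sum_i\dim U_i$ and, for fixed total dimension, descending induction on the number of spaces. If every filtration has a single step, we take the $U_i$ as blocks. So assume that some filtration has at least two steps.

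Let $F$, $F'$ be the increasing filtrations on a space $U=U_i$, and set
\[
U^{s,t}=(F_s\cap F'_t)\big/(F_{s-1}\cap F'_t+F_s\cap F'_{t-1}).
\]
The step $F_s/F_{s-1}$ inherits a filtration from $F'$, whose steps are the non-zero $U^{s,t}$. The same holds with $F$ and $F'$ interchanged.

We define a new flag system. For each pair of steps, identify its two members to a single space $W$. This space has two filtrations, one inherited from each member. A non-zero space $U_i^{s,t}$ occurs at most twice as a step of these filtrations. If it occurs twice, we pair the two occurrences by the identity.

The total dimension of the new system is at most that of the old one. If equality holds, all old steps were paired. Then the number of spaces $W$ is half the number of old steps, which exceeds the number of spaces $U_i$. By induction, the new system has a splitting.

This decomposes each $U^{s,t}$ which occurs in the new system. Any other non-zero $U^{s,t}$ is regarded as a single summand. Let $Z$ be a summand of $U^{s,t}$. If $F_s/F_{s-1}$ is paired, let $Z'\subseteq F_s/F_{s-1}$ be the block corresponding to $Z$. Otherwise let $Z'$ be any lift of $Z$ to the image of $F_s\cap F'_t$ in $F_s/F_{s-1}$. Define $Z''\subseteq F'_t/F'_{t-1}$ in the same way.

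The space $F_s\cap F'_t$ surjects onto the fiber product over $U^{s,t}$ of its images in these two steps. So there is a subspace $\wt Z\subseteq F_s\cap F'_t$ mapping isomorphically onto both $Z'$ and $Z''$. Any lifts of the spaces $U^{s,t}$ to $F_s\cap F'_t$ form a direct sum decomposition of $U$ which splits both filtrations. Hence so do the $\wt Z$. On the two members of a pair they induce the same decomposition, namely the one into the blocks of $W$.
\end{proof}

\subsection{Lifting rigid complexes}

\begin{prp}\label{prp:rigid}
Let $X\in\per\Lambda$ satisfy $\Hom(X,X[1])=0$. Then $X\cong\wh\Pi\wt X$ for some $\wt X\in\Kcat$.
\end{prp}
\begin{proof}
As $\Lambda$ is semiperfect, we may assume that $X$ is minimal. Write $X^n=\bigoplus_{i\in\Delta}U_i^n\otimes P_i$ with finite-dimensional vector spaces $U_i^n$.

\emph{Step 1: the associated flag system.}
Let $\Gamma\supseteq\Lambda$ be the completion of $\kk Q^\natural$ and $Y=X\otimes_\Lambda\Gamma$. Then $Y^n=\bigoplus_hU_h^n\otimes P_h$, where $h$ runs over the half-arcs and $U_h^n=U_i^n$ for both halves $h$ of $i$. The \emph{constant term} of a map between such modules is its part supported on paths of length zero. Since $\Lambda$ and $\Gamma$ have the same radical, a graded endomorphism of $Y$ is defined over $\Lambda$ exactly when its constant term is the same at the two halves of each arc.

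The ring $\Gamma$ is hereditary and serial. So the minimal complex $Y$ is isomorphic to a sum $\bigoplus_\tau W_\tau\otimes E_\tau$ with vector spaces $W_\tau$ and pairwise distinct complexes $E_\tau$. Each $E_\tau$ is either a shift of some $P_h$, or a two-term complex $P_h\to P_{h'}$ given by a path $q_\tau$ of positive length. The constant term of the isomorphism gives decompositions $U_h^n=\bigoplus W_\tau$, with the sum over those $\tau$ for which $E_\tau^n=P_h$.

For fixed $h$ and $n$ we order these $\tau$ as follows:
\begin{itemize}
\item[--] first those where $E_\tau^n$ is the source of $q_\tau$, by increasing length of $q_\tau$;
\item[--] then the one-term complex;
\item[--] then those where $E_\tau^n$ is the target of $q_\tau$, by decreasing length of $q_\tau$.
\end{itemize}
There is at most one path of given length starting at $h$, and at most one ending at $h$. Hence, if $\tau<\tau'$, there is a chain map $E_\tau\to E_{\tau'}$ which is the identity in degree $n$ and radical in all other degrees.

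Filter $U_h^n$ by the subspaces $\bigoplus_{\tau'\ge\tau}W_{\tau'}$. By the chain maps just described, \emph{any family of automorphisms of the $U_h^n$ which preserve the filtrations and induce the identity on all steps is the constant term of an automorphism of $Y$.}

Each $U_i^n$ now has two filtrations, one for each half of $i$. Each two-term complex $E_\tau$ pairs two steps, both identified with $W_\tau$. This is a flag system, and we choose a splitting by Lemma~\ref{lem:flag}.

\emph{Step 2: a normal form.}
Each $U_h^n$ has an automorphism which induces the identity on all steps and maps each $W_\tau$ onto the sum of the blocks belonging to its step. By Step~1, we may therefore choose an isomorphism $\psi\colon\bigoplus W_\tau\otimes E_\tau\to Y$ whose constant term $\bar\psi$ maps the $W_\tau$ onto these sums of blocks.

Transport the differential of $\bigoplus W_\tau\otimes E_\tau$ along $\bar\psi$ to a differential $d'$ on the graded module underlying $Y$. The map $\psi\bar\psi^{-1}$ intertwines $d'$ with the differential of $Y$, and its constant term is the identity. So this map, its inverse and $d'$ are defined over $\Lambda$. We may thus assume that $d'$ is the differential of $X$.

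The complex $X$ is now described by a finite graph. Its nodes are the blocks $U_\lambda$. Each edge $\epsilon\colon\lambda\to\mu$ raises the degree by one and carries an isomorphism $\varphi_\epsilon\colon U_\lambda\to U_\mu$ and a path $q_\epsilon$. The differential is $\sum_\epsilon\varphi_\epsilon\otimes q_\epsilon$. At a node lying over the arc $i$, the paths of distinct incident edges use distinct halves of $i$. In particular, every component of the graph is a line or a cycle, and $X$ is the direct sum of the corresponding complexes.

\emph{Step 3: cycles are not rigid.}
Let $Z$ be the summand of $X$ given by a cycle, with differential $d$. The paths of consecutive edges have product zero. So any family of linear maps $\chi_\epsilon\colon U_\lambda\to U_\mu$ defines a chain map $\sum\chi_\epsilon\otimes q_\epsilon\colon Z\to Z[1]$. By assumption it equals $dy-yd$ for a graded endomorphism $y$ of $Z$.

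Let $y_\lambda\in\End(U_\lambda)$ be the constant term of the $(\lambda,\lambda)$-entry of $y$. For $\epsilon\colon\lambda\to\mu$, compare the coefficients of $q_\epsilon$ in the $(\mu,\lambda)$-entry. The other edges at $\lambda$ and $\mu$ use the other half-arcs and do not contribute. We obtain
\[
\chi_\epsilon=\varphi_\epsilon y_\lambda-y_\mu\varphi_\epsilon.
\]
Thus the linear map $(y_\lambda)\mapsto(\varphi_\epsilon y_\lambda-y_\mu\varphi_\epsilon)$ is surjective. Its source and target have the same dimension, because a cycle has as many nodes as edges and all its blocks have equal dimension. But its kernel contains the family of identities, a contradiction.

So all components are lines. For a line, lift the arc of one end node to a chord, and then lift the paths $q_\epsilon$ one after another to basis morphisms of $\Ccat_\Delta$. The result is a complex in $\Kcat$ whose push-down is the given summand.
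\end{proof}

\section{Tilting complexes}\label{sec:tilt}

\subsection{Tilting complexes from graded dissections}
Let $\Theta$ be an arc system with a grading $f$. For each $\gamma\in\Theta$ choose a lift $ab$ and an indecomposable $X_\gamma\in\Kcat$ with chord $ab$ and heights $f(a)$, $f(b)$. It exists by Proposition~\ref{prp:model}~(1). Set
\[
T(\Theta,f)=\bigoplus_{\gamma\in\Theta}\Pi X_\gamma,\qquad
\wh T(\Theta,f)=\bigoplus_{\gamma\in\Theta}\wh\Pi X_\gamma.
\]
By Proposition~\ref{prp:model}~(6), these complexes do not depend on the choices up to isomorphism.

\begin{prp}\label{prp:end}
The complexes $T(\Theta,f)$ and $\wh T(\Theta,f)$ have no self-extensions of non-zero degree. Their endomorphism algebras are $A(\Theta)$ and $\Lambda(\Theta)$, respectively. If $\Theta$ is a dissection, both are tilting complexes.
\end{prp}
\begin{proof}
Let $\Xcat\subseteq\Kcat$ be the full subcategory on the objects $gX_\gamma$. These correspond bijectively to the chords of $\wt\Theta$, and their heights are given by $f$. By Proposition~\ref{prp:model}~(2), there are no morphisms of non-zero degree between them, and the morphism spaces of $\Xcat$ have the same dimensions as those of $\Ccat_\Theta$.

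Every non-identity basis morphism of $\Ccat_\Theta$ is uniquely a non-zero composite of lifts of arrows. For each arrow, choose one lift and a corresponding non-zero morphism in $\Xcat$, and translate it by $G$. By Proposition~\ref{prp:model}~(3), this defines a $G$-equivariant isomorphism $\Ccat_\Theta\cong\Xcat$. The first two claims now follow from \eqref{eq:push} and the composition rule stated after it.

If $\Theta$ is a dissection, then $\wt\Theta$ is a tree with vertex set $\Omega$. So $\Xcat$ generates $\Kcat$ by Proposition~\ref{prp:model}~(4). Every $P_i$ is the push-down of a chord, so the two complexes generate $\per A$ and $\per\Lambda$.
\end{proof}

\subsection{All tilting complexes}

\begin{thm}\label{thm:tilt}
Let $T$ be a tilting complex over $\Lambda$ or over $A$. Then there is a dissection $\Theta$ of $(\Surf,M)$ with a grading $f$ such that $\add T=\add\wh T(\Theta,f)$ or $\add T=\add T(\Theta,f)$, respectively.
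\end{thm}
\begin{proof}
\emph{The complete case.}
By Proposition~\ref{prp:rigid} we have $T\cong\wh\Pi\wt T$. Let $\Xcat$ be the set of $G$-translates of indecomposable summands of $\wt T$. By \eqref{eq:push}, there are no morphisms of non-zero degree between objects of $\Xcat$. The integers $n$ and $1-n$ cannot both vanish, so by Proposition~\ref{prp:model}~(2) the chords of these objects do not cross. The same statement shows that their heights agree at common endpoints. Hence the chords define an arc system $\Theta$, the heights define a grading $f$, and $\add T=\add\wh T(\Theta,f)$.

It remains to show that $\Theta$ is a dissection. We use homology with coefficients in $\Ft$. There are identifications
\[
K_0(\per\Lambda)\otimes\Ft=H_1(|\Delta|,M)=H_1(\Surf,M).
\]
By Proposition~\ref{prp:model}~(5), they send the class of $\wh\Pi X_\gamma$ to the class of $\gamma$. The tilting complex $\wh T(\Theta,f)$ induces an equivalence $\per\Lambda(\Theta)\simeq\per\Lambda$, so these classes form a basis. Thus $H_1(|\Theta|,M)\to H_1(\Surf,M)$ is bijective. Both pairs have no homology in other degrees, and so $H_*(\Surf,|\Theta|)=0$.

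Let $N$ be a regular neighborhood of $|\Theta|$, and let $C$ be the closure of $\Surf\setminus N$. Then $\partial C$ is the union of $C\cap N$ and $C\cap\partial\Surf$. Excision gives $H_*(C,C\cap N)=0$, and Lefschetz duality gives $H^*(C,C\cap\partial\Surf)=0$. So each component of $C$ contains exactly one component of $C\cap\partial\Surf$ and has the same homology. It is a disc if that component is an interval, and an annulus if it is a circle. Hence $\Theta$ is a dissection.

\emph{The uncompleted case.}
By \eqref{eq:x} and flat base change, $T\otimes_A\Lambda$ is a tilting complex over $\Lambda$. So there is a graded dissection $(\Theta,f)$ such that $T$ and $T_0=T(\Theta,f)$ have the same additive closure after completion. The $\kk[x]$-module
\[
N=\bigoplus_{n\ne0}\Hom(T\oplus T_0,(T\oplus T_0)[n])
\]
is finitely generated and satisfies $N\otimes_{\kk[x]}\Rx=0$. Therefore $N$ is a torsion module and $N=N[x^{-1}]$.

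On the other hand, $A[x^{-1}]$ is a product of matrix rings over $\kk[x^{\pm1}]$. Over such a ring, every perfect complex is the sum of its shifted cohomology modules, and every non-zero finitely generated torsion module has a self-extension. So $T[x^{-1}]$ and $T_0[x^{-1}]$ are sums of shifted projectives, and $N[x^{-1}]$ is torsion-free. It follows that $N=0$.

Under the equivalence $\per A\simeq\per E$ with $E=\End(T_0)$, the complex $T$ thus becomes a perfect module $Y$ with $\Ext^{n}(Y,E)=0$ for $n>0$. Such a module is projective, so $T\in\add T_0$. By symmetry, $T_0\in\add T$.
\end{proof}

\begin{thm}\label{thm:closed}
A ring is derived equivalent to $\Lambda(\Delta)$ if and only if it is Morita equivalent to $\Lambda(\Theta)$ for a dissection $\Theta$ of $(\Surf,M)$ such that $\eta_\Theta$ is homotopic to $\eta_\Delta$. The same holds with $A(\Delta)$ and $A(\Theta)$ in place of $\Lambda(\Delta)$ and $\Lambda(\Theta)$.
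\end{thm}
\begin{proof}
Objects with the same additive closure have Morita equivalent endomorphism rings. So the claim follows from Rickard's theorem, Theorem~\ref{thm:tilt}, Proposition~\ref{prp:end} and Lemma~\ref{lem:grading}.
\end{proof}

\section{Complete derived invariants}\label{sec:class}

\subsection{Arbitrary gentle quivers}
We use the following result of Lekili and Polishchuk.

\begin{thm}[{\cite[Theorem~1.2.4]{LP}}]\label{thm:LP}
Let $\Sigma$ be a compact connected oriented surface of genus $\gen$ with non-empty boundary. Let $\eta$, $\eta'$ be line fields with the same winding number $w_i$ along each boundary component. In each of the following cases, an orientation-preserving diffeomorphism fixing $\partial\Sigma$ pointwise carries $\eta$ to a line field homotopic to $\eta'$.
\begin{enumerate}
\item $\gen=0$.
\item $\gen=1$, and $\eta$, $\eta'$ give the same greatest common divisor of the numbers $w_i+2$ and the winding numbers along two non-separating simple curves which form a basis of $H_1(\Sigma)$ modulo boundary classes.
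\item $\gen\ge2$, some $w_i$ is not congruent to $2$ modulo $4$, and both or neither of $\eta$, $\eta'$ have only even winding numbers.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:class}
For gentle quivers $(Q,I)$ and $(Q',I')$ the following conditions are equivalent.
\begin{enumerate}
\item The rings $\Lambda$ and $\Lambda'$ are derived equivalent.
\item The rings $A$ and $A'$ are derived equivalent.
\item The graded marked surfaces of $A$ and $A'$ are isomorphic.
\end{enumerate}
If $(Q,I)$ has a permitted cycle, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{3}
\item The two quivers have the same invariants $\AG$, $\pc$ and $\bc$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(\Surf,M,\Delta)$ and $(\Surf',M',\Delta')$ be the dissected surfaces of the two quivers.

(3)$\Rightarrow$(1),(2). Transport $\Delta'$ to $\Surf$ and apply Theorem~\ref{thm:closed}.

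(1)$\Rightarrow$(3) and (2)$\Rightarrow$(3). By Theorem~\ref{thm:closed} and Lemma~\ref{lem:morita}, $(Q',I')$ is isomorphic to the quiver of a dissection $\Theta$ of $(\Surf,M)$ with $\eta_\Theta$ homotopic to $\eta_\Delta$. The quiver determines the dissected surface. So there is an orientation-preserving diffeomorphism $(\Surf',M')\to(\Surf,M)$ carrying $\Delta'$ to $\Theta$. It is an isomorphism of graded marked surfaces.

(3)$\Rightarrow$(4). This follows from Lemma~\ref{lem:wind}.

(4)$\Rightarrow$(3). By Lemma~\ref{lem:wind}~(3) the surfaces have the same genus. So we may identify $(\Surf,M)$ with $(\Surf',M')$ in such a way that corresponding boundary components have the same pair $(m_j,n_j)$. Then $\eta_\Delta$ and $\eta_{\Delta'}$ have the same winding numbers along all boundary components of $\Sigma$. One of these numbers is $0$, because there is a puncture.
\begin{itemize}
\item[--] If $\gen=0$, Theorem~\ref{thm:LP}~(1) applies.
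\item[--] If $\gen=1$, the greatest common divisor in Theorem~\ref{thm:LP}~(2) divides $2$. The parity of the winding number is a homomorphism on $H_1(\Sigma)$, so this divisor equals $2$ exactly when all winding numbers are even. By Lemma~\ref{lem:wind}~(2) it is determined by $\bc$.
\item[--] If $\gen\ge2$, Theorem~\ref{thm:LP}~(3) applies by Lemma~\ref{lem:wind}~(2).
\end{itemize}
The resulting diffeomorphism of $\Sigma$ extends by the identity to $\Surf$ and fixes $M$.
\end{proof}

\subsection{Gentle orders}

\begin{thm}\label{thm:orders}
Two ring-indecomposable gentle orders are derived equivalent if and only if they have the same invariants $\AG_1$, $\AG_2$, $\pc$ and $\bc$.
\end{thm}
\begin{proof}
A gentle order has a permitted cycle, and $\AG$ is the union of $\AG_1$ and $\AG_2$ by Subsection~\ref{subsec:inv}. So Theorem~\ref{thm:class} applies.
\end{proof}

A gentle order is a \emph{ribbon graph order} if its surface has no marked points on the boundary.

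\begin{cor}
Let $B$ be a ring derived equivalent to a gentle order $\Lambda$.
\begin{enumerate}
\item The ring $B$ is Morita equivalent to a gentle order if and only if $B_B$ has zero socle. In particular, this holds if $B$ is an $\Rx$-order.
\item If $\Lambda$ is a ribbon graph order, then $B$ is Morita equivalent to a ribbon graph order.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:closed}, we may assume that $B=\Lambda(\Theta)$ for a dissection $\Theta$ of the marked surface of $\Lambda$. This gives (2), and shows that the quiver of $\Theta$ has a permitted cycle.

Having zero socle is a Morita invariant property. It holds for $\Rx$-orders, since they have no $x$-torsion. If an arrow of $\Theta$ does not lie on a permitted cycle, it lies on a maximal non-zero path, and this path spans a simple right ideal. This proves (1).
\end{proof}

The socle condition is not automatic, as is known from \cite{KZ}. For example, the hereditary order of the cyclic quiver with two vertices has $\pc=1$, $\AG=\{(2,2)\}$ and $\bc=1$. So does the quiver with a loop $\xi$ at a vertex $1$, an arrow $\alpha\colon1\to2$ and the relation $\alpha\xi=0$, whose completed algebra is not an order.

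\subsection{The list of derived equivalence classes}
It remains to decide which invariants occur.

\begin{prp}\label{prp:range}
Let $\pc,r\ge1$, let $(m_j,n_j)$ for $1\le j\le r$ be pairs of non-negative integers, and let $\bc\in\{0,1\}$. Set
\[
d_j=m_j-n_j,\qquad \gen=1-\frac{\pc+r}{2}+\frac14\sum_{j=1}^rd_j.
\]
These data are the invariants of a ring-indecomposable gentle order if and only if one of the following holds.
\begin{enumerate}
\item $\pc=r=\bc=1$ and $m_1=n_1\ge1$.
\item All $d_j$ are positive, $\gen$ is a non-negative integer, and either
\begin{itemize}
\item[--] $\bc=1$, $\pc\ge2$ and all $d_j$ are even, or
\item[--] $\bc=0$, and $\gen\ge1$ or some $d_j$ is odd.
\end{itemize}
\end{enumerate}
\end{prp}
\begin{proof}
Delete from the dissection of a gentle order all arcs which end on the boundary. What remains is a connected ribbon graph of genus $\gen$ with $\pc$ vertices and $r$ faces of perimeters $d_1,\dots,d_r$. It is bipartite if and only if $\bc=1$. Conversely, given such a ribbon graph, we may insert any number $n_j$ of arcs ending on the boundary into its $j$-th face.

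The ribbon graph without edges gives (1). For ribbon graphs with an edge, the conditions in (2) are necessary. Indeed, a bipartite one has at least two vertices and even perimeters, and a planar one with even perimeters is bipartite.

Now assume (2). Arrange that $d_1\ge\dots\ge d_r$ and put $s_j=2+\sum_{i\le j}(d_i-2)$. This sequence is concave, with $s_1=d_1\ge1$ and $s_r=4\gen+2\pc-2\ge0$. So $s_j\ge1$ for $j<r$.

We start from a ribbon graph of genus $\gen$ with $\pc$ vertices and one face, necessarily of perimeter $s_r$.
\begin{itemize}
\item[--] If $\bc=1$, join two vertices by $2\gen+1$ edges with the same cyclic order at both ends, and attach $\pc-2$ leaves. This graph is bipartite.
\item[--] If $\bc=0$, take one vertex with $2\gen$ loops and one face, and attach $\pc-1$ leaves. This graph is not bipartite if $\gen\ge1$.
\end{itemize}
For $j=r,\dots,2$ we have $s_{j-1}+d_j=s_j+2$. So we can split the face of perimeter $s_j$ into faces of perimeters $s_{j-1}$ and $d_j$, by a new edge joining two corners at distance $d_j-1$ along the face. The resulting ribbon graph has perimeters $d_1,\dots,d_r$. If all $d_j$ are even, the new edges preserve bipartiteness. If some $d_j$ is odd or there is a loop, the result is not bipartite.
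\end{proof}

By Theorem~\ref{thm:orders}, the data in Proposition~\ref{prp:range} are in bijection with the derived equivalence classes of ring-indecomposable gentle orders over $\kk$.

\begin{rmk}
The parameter $\bc$ is needed even when there are transition vertices. For instance, $\pc=2$ and $\AG=\{(7,1)\}$ occur with both values of $\bc$. In \cite{Gn} the invariance of $\bc$ is deduced from the rank of the Cartan matrix. That rank equals $\pc$ whenever there is a transition vertex, so it does not separate these two orders. The proof given here does not use the Cartan matrix and covers this case too.
\end{rmk}

\end{document}
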